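\documentclass[aps,amsfonts]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\av#1{\langle #1 \rangle}
\def\Var{\mathrm{Var}}

\title{Two-point correlation function across the jamming transition on a finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady state of hard core particles on a ring of $L$ sites, where the hop rate $u(n)$ of a particle depends on the number $n$ of holes ahead of it. For arbitrary rates, we show that the canonical two-point function is exactly an average over a single inter-particle spacing, with a kernel fixed by the rates alone. For a class of rates containing $u(n)=1+(b/n)$ with $b>2$, we determine this kernel up to a relative error that decays as a power of the distance, uniformly in the system size and the density. We deduce the correlation function at all distances in the laminar phase, in the critical window and in the jammed phase. At the critical density, we prove the finite size scaling form conjectured by Priyanka, Ayyer and Jain for $2<b<3$ and find its scaling function. We also show that the critical power law ends at a distance of order $L^{1/2}$ for $3<b\le4$, but at $L^{1/(b-2)}$ for $b>4$.
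\end{abstract}
\maketitle

\section{Introduction}

Driven lattice gases can order in one dimension, where equilibrium systems with short-range forces cannot. A well understood mechanism is condensation in the zero range process (ZRP), whose steady state factorises \cite{Spitzer,EH}. Beyond a critical density, one site of the ZRP collects a finite fraction of the mass. If the sites are read as hard core particles and the mass as the holes between them, one obtains an exclusion process (EP) with hole-dependent rates, and condensation becomes jamming of the kind seen on a bus route \cite{OEC}. For $u(n)=1+(b/n)$ with $b>2$, the EP is laminar above the density $\rho_c=(b-2)/(b-1)$ and has a macroscopic headway below it.

The distribution of one headway on a finite ring has been studied in detail \cite{GSS,EMZ,AGL,BBY}. Less is known about the correlation $C(r)$ between two sites. Basu and Mohanty computed it grand canonically for special rates \cite{BM}. Priyanka, Ayyer and Jain \cite{PAJ} found its generating function on the infinite ring for $\rho\ge\rho_c$, and obtained the critical decay $C(r)\sim\rho_c^2\Gamma(b-1)r^{2-b}$. A shorter derivation appears in \cite{PJ}, and the corresponding asymptotics of renewal sequences are treated in \cite{Frenk,Giacomin}. The method of \cite{PAJ} does not reach the jammed phase or the finite size effects, which are strong at $\rho_c$. On the basis of numerical data and a single length scale assumption, its authors conjectured that
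\be
C(r)\approx r^{2-b}\,{\cal F}(r/L^{\zeta}),\qquad \zeta=\frac1{b-1}\quad(2<b<3),
\label{conj}
\ee
with an undetermined function ${\cal F}$. Finite size correlations have been calculated for tied-down renewal processes and related spin chains \cite{Godreche,BMM}. In those models the number of intervals fluctuates, whereas in the EP both their number and their total length are fixed.

In this article, we calculate $C(r)$ with both constraints in place. We reduce it exactly to the distribution of one spacing, and estimate the resulting kernel once for all sizes and densities. The outcome is the formula (\ref{main}), which holds on both sides of the transition and throughout the crossover between them. It proves (\ref{conj}), identifies ${\cal F}$, and shows that $\zeta$ changes form at $b=3$ and again at $b=4$.

The article is arranged as follows. Section~\ref{model} introduces the model, and Sec.~\ref{spacing} collects the facts about one spacing that we need. In Sec.~\ref{twopt}, we derive the exact formula and its uniform asymptotic form. These are evaluated in the laminar, critical and jammed regimes in Sec.~\ref{specific}, and discussed in Sec.~\ref{disc}. The longer estimates are proved in three appendices.

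\section{Model and its steady state}
\label{model}

The ring has $L$ sites and $N$ particles, with $2\le N<L$, density $\rho=N/L$ and occupation variables $n_i\in\{0,1\}$. A particle with $n\ge1$ holes ahead of it moves forward by one site at rate $u(n)>0$. Let $X_1,\dots,X_N\ge1$ be the distances between successive particles. The steady state weight of a configuration is $\prod_i p(X_i)$, where \cite{Spitzer,EH}
\be
p(n)\propto\prod_{i=1}^{n-1}\frac1{u(i)},\qquad n\ge1.
\ee
We write
\be
\Phi(y)=\sum_{n\ge1}p(n)y^n,\qquad \Phi(y)^l=\sum_m P_l(m)y^m ,
\ee
so that $P_l(m)$ is the ZRP partition function for $l$ sites and mass $m-l$.

Except in Sec.~\ref{exact}, where the rates are arbitrary, we assume that
\be
u(n)=1+\frac{b_n}{n},\qquad b_n\ge1,\qquad b_n=b+O(n^{-\alpha}),\qquad b>2,\quad\alpha>0.
\label{rates}
\ee
We normalise $p$ by $\Phi(1)=1$. As $p(n)/p(n+1)=u(n)$, the sequence $p$ decreases, and
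\be
p(n)\sim An^{-b},\qquad 1\le\frac{p(n-m)}{p(n)}\le1+\frac{Bm}{n}\quad(0\le m\le n/2)
\label{preg}
\ee
for some $A>0$. Here and below, $B$ and $c$ are positive constants, independent of $L$, $N$ and $r$, that may change from line to line. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it lies between two such constants. Let $\mu$ and $\sigma^2$ be the mean and variance of $p$. The critical density is $\rho_c=1/\mu$. For the rate $u(n)=1+(b/n)$,
\be
\rho_c=\frac{b-2}{b-1},\qquad A=(b-1)\Gamma(b),\qquad \rho_c^2\sigma^2=\frac1{b-3}\quad(b>3).
\label{evans}
\ee

At fugacity $0<z\le1$, the spacings are independent with law $p_z(n)=p(n)z^n/\Phi(z)$. Their mean is $1/\rho_z=z\Phi'(z)/\Phi(z)$, and their variance is $\sigma_z^2=z\,d(1/\rho_z)/dz$. We choose $z$ by $\rho_z=\rho$ if $\rho>\rho_c$, and set $z=1$ otherwise. The correlation function of this infinite system is \cite{PAJ}
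\be
C_z(r)=\rho_z[U_z(r)-\rho_z],\qquad \sum_{r\ge0}U_z(r)y^r=\frac{\Phi(z)}{\Phi(z)-\Phi(yz)}.
\label{Cz}
\ee
In particular, $C_1$ is the critical correlation function. The sequence $U_1(r)$ is positive and tends to $\rho_c$ by the renewal theorem.

\section{Spacing distribution in the canonical ensemble}
\label{spacing}

The spacing $X$ ahead of a given particle has mean $1/\rho$ and distribution
\be
Q(n)=p(n)\,\frac{P_{N-1}(L-n)}{P_N(L)}.
\label{Q}
\ee
The results in this section are essentially known \cite{EMZ,AGL,BBY}, and we put them in the form needed later. All limits are taken along sequences with $L\to\infty$ and $\epsilon\le\rho\le1-\epsilon$, for a fixed $\epsilon>0$. If $\rho$ converges, the equivalence of ensembles states that $Q(n)\to p_z(n)$ for each $n$, where $z$ is the fugacity of the limiting density \cite{GSS,Janson}.

Define the excess length $\Delta=L-\mu N$ and the scale
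\be
\lambda=\begin{cases}(AN)^{1/(b-1)}, & 2<b<3,\\ (\tfrac12AN\ln N)^{1/2}, & b=3,\\ \sigma\sqrt N, & b>3.\end{cases}
\label{lambda}
\ee
Let $\varphi$ be the standard normal density for $b\ge3$. For $b<3$, let it be the stable density with $\int e^{-sv}\varphi(v)\,dv=\exp[\Gamma(1-b)s^{b-1}]$, $s\ge0$. In either case $\varphi$ is positive, bounded and continuous, and Gnedenko's local limit theorem \cite{GK} reads
\be
\sup_m\left|\lambda P_N(m)-\varphi\big((m-\mu N)/\lambda\big)\right|\to0.
\label{llt}
\ee
We also use the following bound, proved in Appendix~\ref{app_llt}:
\be
P_{N-1}(L-n)\le\frac B\lambda\,e^{-(n-\Delta)/2\lambda}.
\label{left}
\ee

\subsection{Laminar regime}

Suppose that $\Delta/\lambda\to-\infty$, which includes any fixed $\rho>\rho_c$, and put $\xi=1/(1-z)$. Appendix~\ref{app_llt} shows that $\xi=o(\lambda)$ and $\xi=o(\sigma_z\sqrt N)$, and that uniformly in $n$,
\be
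Q(n)=p_z(n)\left[e^{-n^2/2N\sigma_z^2}+o(1)\right],\qquad \Var X\sim\sigma_z^2.
\label{Qlam}
\ee

\subsection{Critical window}

Suppose that $\Delta/\lambda\to\delta\in\mathbb R$. Equations (\ref{llt}) and (\ref{left}) give, uniformly in $n$,
\be
Q(n)=p(n)\left[\frac{\varphi(\delta-n/\lambda)}{\varphi(\delta)}+o(1)\right],\qquad Q(n)\le Bp(n)e^{-n/2\lambda}.
\label{Qcrit}
\ee
It follows that
\be
\Var X\sim c_\delta\frac{\lambda^2}N,\qquad
c_\delta=\begin{cases}\displaystyle\int_0^\infty dv\,v^{2-b}\,\frac{\varphi(\delta-v)}{\varphi(\delta)}, & b<3,\\[2mm] 1, & b\ge3.\end{cases}
\label{varcrit}
\ee
For $b\ne3$ this is dominated convergence. For $b=3$, the terms $n\le\eta\lambda$ contribute $[1+O(\eta)+o(1)]A\ln\lambda$ to $\av{X^2}$ and the others stay bounded, for every small $\eta>0$.

\subsection{Jammed regime}

Suppose that $\Delta/\lambda\to\infty$ if $b<3$, and that $\Delta/(\lambda\sqrt{\ln N})\to\infty$ if $b\ge3$. This includes any fixed $\rho<\rho_c$. The local big jump theorem then states that $P_N(m)\sim NA(m-\mu N)^{-b}$ uniformly for $m-\mu N\ge\Delta/3$; see Theorem 2.4 of \cite{Berger} for $b<3$, and \cite{Doney,BBY} for $b\ge3$. Hence, uniformly in $n$,
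\be
Q(n)=[1+o(1)]\times\begin{cases}p(n)\,(1-n/\Delta)^{-b}, & n\le\Delta/2,\\ N^{-1}(\Delta/n)^b\,P_{N-1}(L-n), & n>\Delta/2.\end{cases}
\label{Qjam}
\ee
As a distribution in $n$, $P_{N-1}(L-n)$ concentrates at $n=\Delta+O(\lambda)$. Also $(n/\Delta)^{2-b}$ is bounded for $n>\Delta/2$, and $\sum_{n\le\Delta}n^2p(n)=o(\Delta^2/N)$. Writing $x_+=\max(x,0)$, we obtain, uniformly in $r\ge0$,
\be
\sum_{n>\Delta/2}(n-r)_+Q(n)=\frac{(\Delta-r)_++o(\Delta)}N,\qquad \Var X\sim\frac{\Delta^2}N.
\label{varjam}
\ee

\section{Two-point correlation function in the canonical ensemble}
\label{twopt}

\subsection{Exact formula for arbitrary rates}
\label{exact}

Our object is $C(r)=\av{n_0n_r}-\rho^2$ for $1\le r<L$. In this subsection all series are formal, and the normalisation of $p$ plays no role. If the sites $0$ and $r$ are occupied, some number $l$ of spacings fills the arc between them, so that \cite{PAJ}
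\be
\av{n_0n_r}=\frac{\rho}{P_N(L)}\sum_{l=1}^{N-1}P_l(r)P_{N-l}(L-r).
\label{start}
\ee
This expression involves the partition functions of all smaller systems. To remove them, we give each arc its own generating variable. Introduce the symmetric series
\begin{align}
D(x,y)&=\frac{\Phi(x)-\Phi(y)}{x-y}=\sum_{i,j\ge0}p(i+j+1)x^iy^j,\label{D}\\
W(x,y)&=\frac{\Phi(x)\Phi(y)}{xy\,D(x,y)}=\sum_{i,j\ge0}w_{ij}x^iy^j.\label{W}
\end{align}
The sum in (\ref{start}) is the coefficient of $x^ry^{L-r}$ in
\be
\sum_{l=1}^{N-1}\Phi(x)^l\Phi(y)^{N-l}
=xy\,W(x,y)\,\frac{\Phi(x)^{N-1}-\Phi(y)^{N-1}}{x-y}.
\ee
The last fraction equals $\sum_{i,j}P_{N-1}(i+j+1)x^iy^j$. Therefore
\be
\av{n_0n_r}=\frac\rho{P_N(L)}\sum_{i<r}\ \sum_{j<L-r}w_{ij}\,P_{N-1}(L-i-j-1).
\label{mid}
\ee
We group the terms by $n=i+j+1$. Only $n<L$ contributes, and for such $n$ the excluded cases $i\ge r$ and $j\ge L-r$ cannot occur together. Define the kernel
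\be
k_r(n)=-\frac1{p(n)}\sum_{i=r}^{n-1}w_{i,n-1-i},\qquad r\ge0,
\label{kernel}
\ee
which depends on neither $L$ nor $N$. By (\ref{Q}) and the symmetry of $W$, (\ref{mid}) becomes
\be
\av{n_0n_r}=\rho\,\av{k_r(X)+k_{L-r}(X)-k_0(X)}.
\label{onegap}
\ee

The term independent of $r$ can be rewritten using particle conservation. Symmetry gives $2\sum_{r\ge1}k_r(n)=(n-1)k_0(n)$. Summing (\ref{onegap}) over $1\le r<L$ thus yields $N-1=\av{Xk_0(X)}-L\av{k_0(X)}$. We conclude that
\be
C(r)=\rho\,[K(r)+K(L-r)-\Pi],\qquad K(r)=\av{k_r(X)},\qquad \Pi=\frac{1+\av{Xk_0(X)}}L.
\label{exactC}
\ee
We call $\Pi$ the plateau. Since $W(x,0)=p(1)$, we have $w_{i0}=0$ for $i\ge1$, and so
\be
k_r(n)=0\qquad\text{for } r\ge1,\ n\le r+1.
\label{zero}
\ee

Two cases serve as checks. For constant rates $W$ is constant, so $K=0$ and $\Pi=[1-Q(1)]/L$. This gives the familiar $C(r)=-\rho(1-\rho)/(L-1)$. For a large ring with two holes, $k_1(3)=1-u(2)/u(1)$ gives $C(1)-C(2)=\rho\,Q(3)[1-u(2)/u(1)]$, in agreement with direct enumeration.

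\subsection{Uniform estimate of the kernel}

We return to the rates (\ref{rates}), and fix $\gamma$ with $0<\gamma\le1$ and $\gamma<b-2$. Appendix~\ref{app_zero} shows that $D$ has no zero for $|x|,|y|\le1$. From this we prove in Appendix~\ref{app_alg} that the series $W$ converges absolutely there, and that for all $i,j\ge0$,
\be
\left|\frac{w_{ij}}{p(i+j+1)}+\omega_j\right|\le\frac B{(1+i)^\gamma},\qquad
\sum_{j\ge0}\omega_jy^j=\frac{(1-y)\Phi(y)^2}{y\,[1-\Phi(y)]^2}.
\label{west}
\ee
The partial sums $\kappa(m)=\sum_{0\le j<m}\omega_j$ have generating function $\Phi^2/(1-\Phi)^2$. By (\ref{Cz}),
\be
\kappa(m)=\sum_{s=1}^{m-1}U_1(s)U_1(m-s).
\label{kappa}
\ee
Thus $\kappa(m)=0$ for $m\le1$, $\kappa(m)\asymp m$ for $m\ge2$, and $\kappa(m)\sim\rho_c^2m$ for large $m$. Inserting (\ref{west}) in (\ref{kernel}) gives
\be
|k_r(n)-\kappa(n-r)|\le B\sum_{i=r}^{n-1}(1+i)^{-\gamma}.
\ee
In particular, uniformly in $r\ge0$,
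\be
|k_r(n)|\le B(n-r)_+,\qquad k_r(n)=\rho_c^2(n-r)_++o(n)\quad(n\to\infty).
\label{kcrude}
\ee
Using (\ref{zero}) for $n=r+1$, we also get the relative estimate
\be
|k_r(n)-\kappa(n-r)|\le Br^{-\gamma}\,\kappa(n-r),\qquad r,n\ge1.
\label{kest}
\ee
Because $\kappa\ge0$, this estimate survives averaging over any distribution of $n$. That is why the result below is uniform in $L$ and $N$.

Averaging over $p_z$ recovers the infinite system. Indeed,
\be
\sum_np_z(n)k_0(n)=-\frac{zW(z,z)}{\Phi(z)}=-\rho_z.
\label{k0}
\ee
For $r\ge1$, the sum $\sum_np_z(n)[k_r(n)-k_0(n)]$ is the coefficient of $y^r$ in
\[
\frac{yz\,W(yz,z)}{(1-y)\Phi(z)}=\frac{\Phi(yz)}{\Phi(z)-\Phi(yz)},
\]
namely $U_z(r)$. Hence
\be
C_z(r)=\rho_z\sum_np_z(n)k_r(n).
\label{Czk}
\ee
Together with (\ref{kest}), this reproduces the known critical decay \cite{Frenk,PAJ}
\be
C_1(r)\sim\frac{\rho_c^3A}{(b-1)(b-2)}\,r^{2-b}.
\label{C1}
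\ee

\subsection{The plateau and the main result}

Let $\bar\rho=\max(\rho,\rho_c)$. We claim that along every sequence with $L\to\infty$ and $\epsilon\le\rho\le1-\epsilon$,
\be
L\Pi\sim\bar\rho^{\,2}\,\Var X.
\label{plateau}
\ee
Differentiating (\ref{k0}) with respect to $\ln z$ gives
\be
1+\sum_np_z(n)\,n\,k_0(n)=\rho_z^2\sigma_z^2.
\label{compress}
\ee
By dominated convergence, this holds also at $z=1$ if $\sigma<\infty$. To prove (\ref{plateau}), we may pass to a subsequence on which $\rho\to\rho_0$ and $\av{X^2}$ is either bounded or divergent.

If $\rho_0>\rho_c$, then $Q\le Bp_z$ by (\ref{Qlam}), with $z$ bounded away from one. The claim follows from (\ref{compress}) by dominated convergence.

If $\rho_0\le\rho_c$, then $\bar\rho\to\rho_c$ and $Q(n)\to p(n)$. Write $nk_0(n)=\rho_c^2n^2+e(n)$, where $e(n)=o(n^2)$ by (\ref{kcrude}). When $\av{X^2}$ diverges, both sides of (\ref{plateau}) are asymptotic to $\rho_c^2\av{X^2}$. When it is bounded, $\sigma<\infty$ by Fatou's lemma, and $X$ and $e(X)$ are uniformly integrable. Then $1/\rho\to\mu$, and
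\[
L\Pi-\rho_c^2\Var X=1+\av{e(X)}+\frac{\rho_c^2}{\rho^2}\ \longrightarrow\ 1+\sum_np(n)\,n\,k_0(n)-\rho_c^2\sigma^2=0.
\]
Since $\liminf\Var X\ge\sigma^2>0$, this proves (\ref{plateau}).

Combining (\ref{exactC}), (\ref{kest}) and (\ref{plateau}) gives our main result. For the rates (\ref{rates}) and $1\le r<L$,
\be
\begin{split}
\frac{C(r)}\rho={}&\left[1+O(r^{-\gamma})\right]\av{\kappa(X-r)}
+\left[1+O((L-r)^{-\gamma})\right]\av{\kappa(X-L+r)}\\
&-[1+o(1)]\,\frac{\bar\rho^{\,2}\,\Var X}L .
\end{split}
\label{main}
\ee
The constants in the $O$ terms depend only on the rates and $\gamma$, and apply to all $2\le N<L$. The $o(1)$ term is independent of $r$, and vanishes as $L\to\infty$ uniformly for $\epsilon\le\rho\le1-\epsilon$.

\section{Correlation function in the three regimes}
\label{specific}

As $C(r)=C(L-r)$, we take $1\le r\le L/2$. The errors in (\ref{lam}), (\ref{crit}) and (\ref{jam}) are uniform over this whole range.

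\subsection{Above the critical density}

In the laminar regime, set $R_z(r)=\sum_n(n-r)_+p_z(n)$. By (\ref{kest}) and (\ref{Czk}), $R_z(r)\asymp C_z(r)$ once $r$ exceeds a constant. We show that
\be
C(r)=C_z(r)\,e^{-r^2/2N\sigma_z^2}-\frac{\rho^3\sigma_z^2}L+o\!\left(R_z(r)+\frac{\sigma_z^2}L\right).
\label{lam}
\ee
Insert (\ref{Qlam}) in $K(r)$ and write $n=r+m$. Replacing $n$ by $r$ in the Gaussian factor changes it by at most $m/(\sigma_z\sqrt N)$. Since $p$ decreases, the mean of $m$ under the weights $m\,p(r+m)z^m$ is at most its mean under $mz^m$, which is below $2\xi$. By (\ref{kcrude}), the replacement therefore costs at most $B\xi R_z(r)/(\sigma_z\sqrt N)=o(R_z(r))$. Next, $|K(L-r)|\le Be^{-L/2\xi}=o(1/L)$ because $\xi=o(\lambda)$. Equations (\ref{Czk}), (\ref{plateau}) and (\ref{Qlam}) now give (\ref{lam}).

At a fixed density, (\ref{kest}) and (\ref{Czk}) yield $C_z(r)\sim\rho A\,\Phi(z)[1-\Phi(z)]^{-2}r^{-b}z^r$ (compare \cite{Giacomin}). The plateau takes over at $r\sim\ln L/|\ln z|$. When $\xi\to\infty$ and $r/\xi\to x>0$, they yield instead
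\be
C_z(r)\sim\rho_c^3A\,r^{2-b}\int_1^\infty dv\,(v-1)v^{-b}e^{-xv},
\ee
which is the scaling form of \cite{PAJ}. By (\ref{lam}), this form describes a finite ring provided that $\xi=o(\lambda)$ and $\xi^{b-2}=o(L)$.

\subsection{At and near the critical density}

In the critical window, define
\be
{\cal J}_\delta(x)=(b-1)(b-2)\int_1^\infty dv\,\frac{v-1}{v^b}\,\frac{\varphi(\delta-xv)}{\varphi(\delta)}.
\label{J}
\ee
This function is positive and continuous, with ${\cal J}_\delta(0)=1$. The two statements in (\ref{Qcrit}) imply that $\varphi(\delta-v)\le Be^{-v/2}$ for $v\ge0$, so ${\cal J}_\delta(x)\le Be^{-x/2}$. We show that
\be
C(r)=C_1(r)\,{\cal J}_\delta\!\left(\frac r\lambda\right)-c_\delta\left(\frac{\rho_c\lambda}L\right)^2
+o\!\left(r^{2-b}e^{-r/4\lambda}+\frac{\lambda^2}{L^2}\right).
\label{crit}
\ee
The constant term comes from (\ref{plateau}) and (\ref{varcrit}). By (\ref{Qcrit}) and (\ref{kcrude}), $|K(r)|\le Br^{2-b}e^{-r/2\lambda}$, so $K(L-r)$ is negligible. It remains to compare $\rho K(r)$ with the first term of (\ref{crit}), and by passing to subsequences it suffices to treat three cases.
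\begin{itemize}
\item If $r$ is fixed, $\rho K(r)\to C_1(r)$ by (\ref{Czk}) and dominated convergence.
\item If $r\to\infty$ and $r/\lambda\to x<\infty$, put $n=rv$. By (\ref{kest}) and (\ref{Qcrit}), $r^{b-2}K(r)$ is a Riemann sum dominated by $Bv^{1-b}$. Its limit is $\rho_c^2A\,{\cal J}_\delta(x)/[(b-1)(b-2)]$, and (\ref{C1}) applies.
\item If $r/\lambda\to\infty$, both quantities are $O(r^{2-b}e^{-r/2\lambda})$ and lie within the error.
\end{itemize}
This proves (\ref{crit}).

We now specialise to $u(n)=1+(b/n)$ and $N=\rho_cL+O(1)$, so that $\delta=0$. At $r\asymp\lambda$, the ratio of the second term of (\ref{crit}) to the first is of order $\lambda^b/L^2$. This tends to zero for $b<4$ and diverges for $b>4$. In the latter case, the power law meets the plateau $-\rho_c/[(b-3)L]$ while ${\cal J}_0$ is still close to one. Hence
\be
r^{b-2}C(r)\to\rho_c^2\,\Gamma(b-1)\,{\cal F}(x)\qquad\text{as } L\to\infty,\ r/r_L\to x\in(0,\infty),
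\label{fss}
\ee
where (\ref{evans}) and (\ref{lambda}) give the following lengths and scaling functions:
\be
\begin{array}{l|l|l}
 & r_L & {\cal F}(x)\\ \hline
2<b<3 & [(b-2)\Gamma(b)L]^{1/(b-1)} & {\cal J}_0(x),\ \varphi\text{ stable}\\
b=3 & (L\ln L)^{1/2} & {\cal J}_0(x),\ \varphi\text{ normal}\\
3<b<4 & [L/((b-3)\rho_c)]^{1/2} & {\cal J}_0(x),\ \varphi\text{ normal}\\
b=4 & (3L/2)^{1/2} & {\cal J}_0(x)-9x^2/8,\ \varphi\text{ normal}\\
b>4 & [(b-3)\rho_c\Gamma(b-1)L]^{1/(b-2)} & 1-x^{b-2}
\end{array}
\label{table}
\ee
The first row proves the conjecture (\ref{conj}). For $b\ge3$, the function ${\cal J}_0$ reduces to exponential integrals $E_s(x)=\int_1^\infty dt\,e^{-xt}t^{-s}$:
\be
{\cal J}_0(x)=\tfrac12(b-1)(b-2)\left[E_{b/2}(x^2/2)-E_{(b+1)/2}(x^2/2)\right].
\ee

\subsection{Below the critical density}

In the jammed regime, let $\theta=\Delta/L=1-\rho/\rho_c$, which may tend to zero. We show that
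\be
C(r)=\frac\rho{\rho_c}\,C_1(r)+\rho_c^2\left[\left(\theta-\frac rL\right)_++\left(\theta-1+\frac rL\right)_+-\theta^2\right]+o\!\left(r^{2-b}+\theta\right).
\label{jam}
\ee
Since $\Delta^{2-b}=o(\theta)$, we can let $\eta\to0$ so slowly that $(\eta\Delta)^{2-b}=o(\theta)$. We split the sum defining $K(r)$ into three parts.
\begin{itemize}
\item For $n\le\eta\Delta$, we have $Q(n)\sim p(n)$ by (\ref{Qjam}). By (\ref{kcrude}) and (\ref{Czk}), these terms give $C_1(r)/\rho_c+o(r^{2-b}+\theta)$.
\item For $\eta\Delta<n\le\Delta/2$, we have $Q(n)\le Bp(n)$, and these terms give $o(\theta)$.
\item For $n>\Delta/2$, (\ref{kcrude}) and (\ref{varjam}) give $\rho_c^2(\Delta-r)_+/N+o(\theta)$.
\end{itemize}
The same decomposition holds for $K(L-r)$, where $C_1(L-r)=o(\theta)$. Finally $\rho\Pi\sim\rho_c^2\theta^2$ by (\ref{plateau}) and (\ref{varjam}), which proves (\ref{jam}).

The error in (\ref{jam}) hides the plateau when $\theta\to0$, but (\ref{exactC}) resolves it. For $r\ge\Delta$, (\ref{left}) and (\ref{Qjam}) give $|K(r)|\le B(\lambda/N)e^{-(r-\Delta)/2\lambda}$. Hence $C(r)\sim-\rho_c^2\theta^2$ uniformly for $\Delta+4\lambda\ln L\le r\le L/2$.

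At a fixed density $\rho<\rho_c$, the correlation function therefore has two scales. At distances of order one it tends to $\rho[U_1(r)-\rho]$, which approaches the positive constant $\rho(\rho_c-\rho)$ with the critical exponent $b-2$. At distances of order $L$ it falls linearly, and then levels off at a negative value. Close to the transition, the power law gives way to the positive constant at $r\asymp(\rho_c-\rho)^{-1/(b-2)}$, for every $b>2$.

\section{Discussion}
\label{disc}

We have shown that the two-point function on a finite ring is a linear functional of the distribution of one spacing. Since $\kappa(m)\sim\rho_c^2m$, the first two terms of (\ref{main}) essentially measure the probability that both sites lie in the same headway. The idea that this probability governs long-distance correlations is familiar from tied-down renewal processes \cite{Godreche,BMM}, and (\ref{main}) makes it precise at fixed particle number. In the laminar phase, the last term is the $1/L$ correction of Lebowitz and Percus \cite{LP}. Equation (\ref{plateau}) shows that this correction keeps its form through the transition, once the compressibility is expressed through the canonical variance of a spacing.

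At the critical density, the exponent in (\ref{conj}) is
\be
\zeta=\min\left\{\max\left(\frac1{b-1},\frac12\right),\ \frac1{b-2}\right\},
\ee
with a logarithmic correction at $b=3$. The single length scale argument of \cite{PAJ} suggests $\zeta=1/2$ for all $b>3$. It fails for $b>4$, where particle conservation changes the sign of $C(r)$ before the distance reaches $\sqrt L$.

Our results have some limits. The exact formula (\ref{exactC}) holds for all rates, but the asymptotic analysis requires (\ref{rates}) and leaves out $b\le2$. The condition $b_n\ge1$ serves to exclude zeros of $D$. Some such condition is to be expected, since for general weights the decay away from criticality need not follow the tail of the spacing distribution \cite{Giacomin}. For $b<3$, every sequence of rings with $\epsilon\le\rho\le1-\epsilon$ has a subsequence in one of the regimes of Sec.~\ref{specific}. For $b\ge3$, they omit the narrow range $\lambda\ll\Delta=O(\lambda\sqrt{\ln N})$ in which the jam first appears \cite{AGL,BBY}. Equation (\ref{main}) is valid there too, but we have not simplified its averages further.

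\appendix

\section{Absence of zeros of $D$}
\label{app_zero}

The argument is the classical univalence criterion of Alexander \cite{Alexander}, carried to the closed disc. As $\mu<\infty$, both $\Phi'$ and $D$ are continuous up to the boundary. Put
\[
d_n=np(n)-(n+1)p(n+1)=(b_n-1)\,p(n+1)\ge0.
\]
Summation by parts gives $(1-x)\Phi'(x)=\sum_{n\ge1}d_n(1-x^n)$. Since $d_n>0$ for all large $n$,
\be
\mathrm{Re}\,[(1-x)\Phi'(x)]>0\qquad(|x|\le1,\ x\ne1).
\label{repos}
\ee
Together with $\Phi'(1)=\mu$, this shows that $D(x,x)=\Phi'(x)\ne0$. For $y\ne1$, we have $\mathrm{Re}\,[1-\Phi(y)]\ge p(1)\,\mathrm{Re}\,(1-y)>0$, so $D(1,y)=D(y,1)\ne0$.

Finally, let $x$ and $y$ be distinct and different from $1$. The map $x\mapsto s=\ln(1-x)$ takes the closed disc minus the point $1$ onto the convex set $|\mathrm{Im}\,s|<\pi/2$, $\mathrm{Re}\,s\le\ln(2\cos\mathrm{Im}\,s)$. Let $x_t$, $0\le t\le1$, be the path from $y$ to $x$ whose image is a straight segment. Then
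\[
\Phi(x)-\Phi(y)=[\ln(1-y)-\ln(1-x)]\int_0^1dt\,(1-x_t)\Phi'(x_t),
\]
which is nonzero by (\ref{repos}).

\section{Proof of the estimate (\ref{west})}
\label{app_alg}

We adapt to two variables the Banach algebra method for renewal sequences \cite{CNW,Frenk}, using a norm inequality of Brandenburg's type \cite{Brandenburg}. The series $f=\sum f_{ij}x^iy^j$ with
\[
\|f\|=\sum_{i,j}(1+i+j)^\gamma|f_{ij}|<\infty
\]
form a commutative Banach algebra. Polynomials are dense in it and $\|x^m\|^{1/m}=\|y^m\|^{1/m}\to1$, so its characters are the evaluations at points with $|x|,|y|\le1$. We have $\|D\|=\sum_nn^{1+\gamma}p(n)<\infty$ because $\gamma<b-2$. By Appendix~\ref{app_zero} and Gelfand's theorem, $\|1/D\|<\infty$.

Let ${\cal T}$ be the space of series $f$ for which there is a sequence $t^f_j$ with
\[
|f|_{\cal T}=\sup_j|t^f_j|+\sup_{i,j}\,(1+i)^\gamma\left|\frac{f_{ij}}{p(i+j+1)}-t^f_j\right|<\infty.
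\]
The sequence is unique, and we write $\tau f=\sum_jt^f_jy^j$. The space ${\cal T}$ is complete and contains the polynomials. Also $|f_{ij}|\le|f|_{\cal T}\,p(i+j+1)$, so $\|f\|\le B|f|_{\cal T}$. We claim that ${\cal T}$ is closed under products, and that for some $B_0\ge1$,
\be
\tau(fg)=f(1,y)\,\tau g+g(1,y)\,\tau f,\qquad
|fg|_{\cal T}\le B_0\big(\|f\|\,|g|_{\cal T}+|f|_{\cal T}\,\|g\|\big).
\label{product}
\ee

Fix $i,j$ and put $n=i+j+1$. In the convolution $(fg)_{ij}=\sum f_{i'j'}\,g_{i-i',j-j'}$, write $m=i'+j'$, and let $\Sigma$ be the part with $m\le(i+j)/2$. We compare $\Sigma/p(n)$ with
\[
\Sigma^*=\sum_{i'\ge0,\ j'\le j}f_{i'j'}\,t^g_{j-j'}.
\]
This is the coefficient of $y^j$ in $f(1,y)\,\tau g$, and $|\Sigma^*|\le\|f\|\,|g|_{\cal T}$.

The terms with $m<i/2$ occur in both sums. For them $i-i'>i/2$ and $m/n\le[m/(1+i)]^\gamma$, so (\ref{preg}) gives
\[
\left|\frac{g_{i-i',j-j'}}{p(n)}-t^g_{j-j'}\right|\le B|g|_{\cal T}\left(\frac{1+m}{1+i}\right)^\gamma.
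\]
Each remaining term of $\Sigma/p(n)$ or $\Sigma^*$ is at most $B|f_{i'j'}|\,|g|_{\cal T}$ in modulus, again by (\ref{preg}), and has $(1+m)/(1+i)\ge1/2$. Summing over $i'$ and $j'$,
\[
|\Sigma/p(n)-\Sigma^*|\le B\|f\|\,|g|_{\cal T}\,(1+i)^{-\gamma}.
\]
The part with $m>(i+j)/2$ obeys the same estimate with $f$ and $g$ exchanged. This proves (\ref{product}).

By (\ref{D}), $D\in{\cal T}$ and $\tau D=1/(1-y)$. Choose a polynomial $E$ so close to $1/D$ that $R=1-ED\in{\cal T}$ has $\|R\|\le1/(2B_0)$. Then (\ref{product}) gives
\[
|R^{m+1}|_{\cal T}\le\tfrac12|R^m|_{\cal T}+B_0\,2^{-m}|R|_{\cal T},
\]
so $|R^m|_{\cal T}\le Bm\,2^{-m}$ for $m\ge1$. Hence $1/D=E\sum_{m\ge0}R^m$ belongs to ${\cal T}$. Applying $\tau$ to $D\cdot(1/D)=1$, and using $D(1,y)=[1-\Phi(y)]/(1-y)$, we find
\[
\tau(1/D)=-\frac{1-y}{[1-\Phi(y)]^2}.
\]
The series $\Phi(x)/x$ and $\Phi(y)/y$ also belong to ${\cal T}$, and $\tau$ maps them to $1$ and $0$ respectively. Therefore $W\in{\cal T}$, and
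\[
\tau W=\frac{\Phi(y)}y\left[\frac{1-y}{1-\Phi(y)}-\frac{1-y}{[1-\Phi(y)]^2}\right]
=-\frac{(1-y)\Phi(y)^2}{y\,[1-\Phi(y)]^2}.
\]
This is (\ref{west}).

\section{Proofs of (\ref{left}) and (\ref{Qlam})}
\label{app_llt}

Let $V(t)=\sum_{n\le t}n^2p(n)$ for $t\ge1$. This function varies regularly with index $(3-b)_+<1$, and $NV(\lambda)\asymp\lambda^2$.

We begin with (\ref{left}). Since $e^{-v}-1+v\le B\min(v^2,|v|)$ for $v$ bounded below,
\[
\sum_np(n)e^{-(n-\mu)/\lambda}\le1+B\sum_np(n)\min(n^2/\lambda^2,\,n/\lambda)\le1+B/N.
\]
By Markov's inequality, a sum of at most $N$ independent spacings lies at least $t/2$ below its mean with probability at most $Be^{-t/2\lambda}$. Split $N-1$ spacings into two nearly equal groups. If their total lies $t$ below its mean, one of the groups lies at least $t/2$ below its own mean. The other group takes any prescribed value with probability at most $B/\lambda$, by (\ref{llt}). Choosing $t=n-\Delta-\mu$ gives (\ref{left}).

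We turn to the laminar regime, where $z$ is bounded away from zero because $\rho\le1-\epsilon$. We have
\be
\sigma_z^2\asymp\sum_nn^2p_z(n)\asymp V(\xi),\qquad \sum_nn^3p_z(n)\le B\xi V(\xi).
\label{moments}
\ee
The upper bounds follow by splitting the sums at $n=\xi$ and using $\xi^3p(\lceil\xi\rceil)\le BV(\xi)$. The lower bound follows from $\sigma_z^2\ge p_z(1)\sum_{n\le2\xi}(n-1)^2p_z(n)$. Karamata's theorem now gives
\[
-\Delta=N\int_z^1\frac{dy}y\,\sigma_y^2\le BN\frac{V(\xi)}\xi\asymp\lambda\,\frac{V(\xi)/\xi}{V(\lambda)/\lambda}.
\]
As $V(t)/t$ has negative index, $\Delta/\lambda\to-\infty$ forces $\xi/\lambda\to0$. Consequently $\Lambda=\sigma_z\sqrt N/\xi\to\infty$.

Let $\chi$ be the characteristic function of $p_z$. For $|s|\le\pi$ and $T=\min(2\xi,\,1+\pi/|s|)$,
\[
1-|\chi(s)|^2\ge2p_z(1)\sum_{n\le T}p_z(n)[1-\cos s(n-1)]\ge cs^2V(T)\ge cs^2\sigma_z^2\min\left(1,\frac1{|s|\xi}\right).
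\]
In the variable $v=s\sigma_z\sqrt N$, this gives $|\chi|^{N-1}\le\exp[-c\min(v^2,|v|)]$ once $\Lambda\ge1$. By (\ref{moments}), the Lyapunov ratio is $O(1/\Lambda)$, so the central limit theorem holds. Fourier inversion and dominated convergence then show that the law $P^z_l$ of a sum of $l=N-1$ or $l=N$ spacings drawn from $p_z$ satisfies
\[
\sigma_z\sqrt{2\pi N}\,P^z_l(m)=e^{-(m-l/\rho)^2/2N\sigma_z^2}+o(1)
\]
uniformly in $m$. Since $Q(n)=p_z(n)P^z_{N-1}(L-n)/P^z_N(L)$, the first statement in (\ref{Qlam}) follows. The second follows from the first, because $Q$ and $p_z$ have the same mean and
\[
\sum_nn^2p_z(n)\left(1-e^{-n^2/2N\sigma_z^2}\right)\le\frac{\sum_nn^3p_z(n)}{\sigma_z\sqrt N}\le\frac{B\sigma_z^2}\Lambda.
\]

\begin{thebibliography}{99}
\bibitem{Spitzer} F. Spitzer, Adv. Math. {\bf 5}, 246 (1970).
\bibitem{EH} M. R. Evans and T. Hanney, J. Phys. A {\bf 38}, R195 (2005).
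\bibitem{OEC} O. J. O'Loan, M. R. Evans and M. E. Cates, Phys. Rev. E {\bf 58}, 1404 (1998).
\bibitem{GSS} S. Grosskinsky, G. M. Sch\"utz and H. Spohn, J. Stat. Phys. {\bf 113}, 389 (2003).
\bibitem{EMZ} M. R. Evans, S. N. Majumdar and R. K. P. Zia, J. Stat. Phys. {\bf 123}, 357 (2006).
\bibitem{AGL} I. Armend\'ariz, S. Grosskinsky and M. Loulakis, Stoch. Proc. Appl. {\bf 123}, 3466 (2013).
\bibitem{BBY} Q. Berger, M. Birkner and L. Yuan, arXiv:2303.12505.
\bibitem{BM} U. Basu and P. K. Mohanty, J. Stat. Mech. L03006 (2010).
\bibitem{PAJ} Priyanka, A. Ayyer and K. Jain, Phys. Rev. E {\bf 90}, 062104 (2014); arXiv:1407.1631.
\bibitem{PJ} Priyanka and K. Jain, Phys. Rev. E {\bf 93}, 042104 (2016); arXiv:1512.01929.
\bibitem{Frenk} J. B. G. Frenk, Adv. Appl. Probab. {\bf 14}, 870 (1982); {\it On Banach Algebras, Renewal Measures and Regenerative Processes}, CWI Tract 38 (CWI, Amsterdam, 1987).
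\bibitem{Giacomin} G. Giacomin, Electron. J. Probab. {\bf 13}, 513 (2008).
\bibitem{Godreche} C. Godr\`eche, arXiv:1704.04406; arXiv:1909.11540.
\bibitem{BMM} M. Barma, S. N. Majumdar and D. Mukamel, J. Phys. A {\bf 52}, 254001 (2019); arXiv:1902.06416.
\bibitem{Janson} S. Janson, Probab. Surveys {\bf 9}, 103 (2012), Sec.~11.
\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov, {\it Limit Distributions for Sums of Independent Random Variables} (Addison-Wesley, 1954), \S50.
\bibitem{Berger} Q. Berger, Probab. Theory Relat. Fields {\bf 175}, 1 (2019); arXiv:1706.07924.
\bibitem{Doney} R. A. Doney, Bull. London Math. Soc. {\bf 33}, 100 (2001).
\bibitem{LP} J. L. Lebowitz and J. K. Percus, Phys. Rev. {\bf 122}, 1675 (1961).
\bibitem{Alexander} J. W. Alexander, Ann. of Math. {\bf 17}, 12 (1915).
\bibitem{CNW} J. Chover, P. Ney and S. Wainger, J. Analyse Math. {\bf 26}, 255 (1973).
\bibitem{Brandenburg} L. H. Brandenburg, J. Math. Anal. Appl. {\bf 50}, 489 (1975).
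\end{thebibliography}

\end{document}
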